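\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\dint}{\mathrm{d}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pow}{pow}

\begin{document}

\title{\bfseries The $\beta$-Delaunay tessellation:\\ A short proof of absolute regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short proof is given of the bounds of Gusakova, Kabluchko and Th\"ale for the absolute regularity coefficients of the $\beta$-, the $\beta'$- and the Gaussian-Delaunay tessellation in $\RR^{d-1}$. An exchange of two independent Poisson processes across a sphere bounds the coefficient by the probability that a long cell meets this sphere. By concavity and Markov's inequality, this probability is controlled by the height of the paraboloid growth process above a single point. No estimate for a radius of stabilization is needed, and the three models differ only in one elementary integral.\\

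\noindent {\bf Keywords:} Absolute regularity, beta-Delaunay tessellation, concavity, coupling, Gaussian-Delaunay tessellation, Laguerre tessellation, Poisson point process\\
{\bf MSC:} 52A22, 60D05, 60G55.
\end{abstract}

\section{Introduction}

The $\beta$-, the $\beta'$- and the Gaussian-Delaunay tessellation are weighted relatives of the Poisson-Delaunay tessellation, introduced by Gusakova, Kabluchko and Th\"ale \cite{GKT1,GKT2}. Each is built from a Poisson process of points $(v,h)$ with location $v\in\RR^{d-1}$ and height $h\in\RR$. The locations of $d$ points span a cell if no point of the process lies below the translate of the paraboloid $h=-\|v\|^2$ passing through them. The apex of such a paraboloid lies on the graph of the random function
$$
H(u)=\inf_{(v,h)}\big(\|u-v\|^2+h\big),\qquad u\in\RR^{d-1},
$$
where the infimum runs over the points of the process. This graph is the boundary of the so-called paraboloid growth process.

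The main result of \cite{GKT4}, Theorem 6 in the arXiv version, says that the three tessellations are absolutely regular. It bounds the coefficient $\sB(a,b)$, which measures the dependence between the tessellation inside a ball of radius $a$ and outside the concentric ball of radius $b$. The bound is exponential in a power of $b-a$ for the $\beta$- and the Gaussian model, and polynomial for the $\beta'$-model. The proof in \cite{GKT4} starts from tail bounds for the supremum and the infimum of $H$ over balls. From these it derives inner and outer stabilization estimates, by dividing the possible apexes into boxes and estimating the resulting series with incomplete gamma functions. The computations depend on the model and on the size of $b-a$ relative to $a$.

The aim of this note is to prove the same theorem, for all parameters and with the same rates, by the following two observations.
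\begin{itemize}
\item Take two independent copies of the Poisson process and exchange their parts outside the sphere of radius $(a+b)/2$. Unless a long cell meets this sphere, the inner and the outer portion of the tessellation reappear unchanged in two independent tessellations.
\item A long cell forces $|H|$ to be large on a set of large \emph{volume} near the sphere. By Markov's inequality, only the tails of the single random variable $H(0)$ matter.
\end{itemize}
Together they give, for all three models and all $0<a<b$,
\begin{equation}\label{eq:master}
\sB(a,b)\leq 384\,(d-1)\Big(\frac{56\,b}{b-a}\Big)^{d-2}\,\PP\bigg(|H(0)|>\Big(\frac{b-a}{24}\Big)^2\bigg),
\end{equation}
and the last probability is read off from the intensity measure. Apart from basic properties of Poisson processes, we quote only the fact that the tessellations are well defined. The central limit theorems which are derived in \cite{GKT4} as applications require additional moment and variance estimates, and we do not revisit them.

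Several ingredients have predecessors. That a long cell makes $H$ unusually high or low somewhere is the idea behind the stabilization estimates of \cite{GKT2,GKT4}. The simplification here comes from replacing `somewhere' by a set of large volume. A similar passage from one large displacement to a set of large measure is familiar from $L^\infty$-estimates in optimal transport, see Bouchitt\'e, Jimenez and Rajesh \cite{BJR}. The concavity we use is a form of the classical lifting of power diagrams to convex polyhedra, see Aurenhammer \cite{Aurenhammer}. Coupling is a standard way to bound absolute regularity coefficients. In particular, Dombry and Eyi-Minko \cite{DEM} treat max-infinitely divisible random fields by resampling a part of a Poisson process from an independent copy.

Absolute regularity was studied earlier by Heinrich \cite{Heinrich} for Voronoi tessellations, by Mart\'inez and Nagel \cite{MN} for STIT tessellations, and by Davydov and Illig \cite{DI} for crystallization fields. More recently, Gusakova and in Wolde-L\"ubke extended the three models to general height densities \cite{GW1} and proved convergence theorems for them by stabilization and coupling \cite{GW2}. Pawlas and \v{S}varc Petr\'akov\'a \cite{PS} showed that, under a moment condition, a Laguerre tessellation inherits $\alpha$-mixing from its generating marked point process. Their method gives no rates and does not address absolute regularity.

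\bigskip

Section \ref{sec:Background} defines the models and Section \ref{sec:Mixing} the coefficient $\sB(a,b)$. The two observations above are proved in Section \ref{sec:Crossing}, and the theorem is stated and deduced in Section \ref{sec:Main}.

\section{Background material}\label{sec:Background}

\subsection{Notation}

Throughout, $d\geq 2$. We write $B_r(z)$ for the closed ball in $\RR^{d-1}$ with centre $z$ and radius $r$, and $B_r:=B_r(0)$. The Lebesgue measure on $\RR^{d-1}$ is $\Vol$, and $\kappa_{d-1}:=\Vol(B_1)$. The power of $u\in\RR^{d-1}$ with respect to $x=(v,h)\in\RR^{d-1}\times\RR$ is
$$
\pow(u,x):=\|u-v\|^2+h.
$$

\subsection{The three tessellation models}

Let $\xi$ be a Poisson process on $\RR^{d-1}\times\RR$ with intensity measure $\mu(\dint(v,h))=f(h)\,\dint v\,\dint h$, where
$$
f(h)=\begin{cases}
c_{d,\beta}\,h^{\beta}\,{\bf 1}(h>0) &\text{in the $\beta$-model, } \beta>-1,\\
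c'_{d,\beta}\,(-h)^{-\beta}\,{\bf 1}(h<0) &\text{in the $\beta'$-model, } \beta>(d+1)/2,\\
(2\pi)^{-d/2}e^{h/2} &\text{in the Gaussian model.}
\end{cases}
$$
The values of the positive constants $c_{d,\beta}$ and $c'_{d,\beta}$ play no role. We put
$$
H(u):=\inf_{x\in\xi}\pow(u,x)\in[-\infty,\infty),\qquad u\in\RR^{d-1}.
$$
As a countable infimum, $H(u)$ is jointly measurable in $u$ and $\xi$. Its distribution does not depend on $u$, because $\mu$ is invariant under spatial shifts.

Let $x_i=(v_i,h_i)$, $1\leq i\leq d$, be points of $\xi$ with affinely independent $v_1,\ldots,v_d$. They lie on the paraboloid $\{x:\pow(w,x)=t\}$ for exactly one pair $(w,t)\in\RR^{d-1}\times\RR$. The simplex $T=\conv(v_1,\ldots,v_d)$ is a \textbf{cell} of $\xi$ if no point of $\xi$ lies below this paraboloid, that is, if
\begin{equation}\label{eq:cell}
\pow(w,x_1)=\ldots=\pow(w,x_d)=t\leq\pow(w,x)\qquad\text{for all }x\in\xi.
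\end{equation}
We then call $x_1,\ldots,x_d$ the \textbf{generators} and $(w,t)$ the \textbf{apex} of $T$. Note that $t=H(w)$. Almost surely,
\begin{itemize}
\item[(T1)] the cells form a locally finite covering of $\RR^{d-1}$ and have pairwise disjoint interiors;
\item[(T2)] the paraboloid of each cell contains no point of $\xi$ other than the generators.
\end{itemize}
Property (T1) says that the models are well defined, see \cite[Section 3]{GKT1}, \cite{GKT2} or \cite[Section 3]{GW1}. Property (T2) follows from the multivariate Mecke equation \cite[Theorem 4.4]{LP}, since paraboloids are $\mu$-null sets.

The tessellation formed by the cells is the $\beta$-, the $\beta'$- or the Gaussian-Delaunay tessellation, according to the choice of $f$. As in \cite{GKT4}, it is identified with its skeleton $Z(\xi)$, the stationary random closed set consisting of all cell boundaries. By (T1), a point lies outside $Z(\xi)$ if and only if it is an interior point of some cell.

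\section{Absolute regularity and coupling of random closed sets}\label{sec:Mixing}

For $V\subset\RR^{d-1}$ let $\mathfrak{F}(V)$ be the $\sigma$-algebra on the space of closed subsets of $\RR^{d-1}$ generated by the families $\{F:F\cap K=\varnothing\}$ with $K\subset V$ compact. For a stationary random closed set $Z$ and $0<a<b$ put
$$
\sB(a,b):=\frac12\sup\sum_{i,j}\big|\PP(Z\in\cA_i\cap\cA'_j)-\PP(Z\in\cA_i)\,\PP(Z\in\cA'_j)\big|,
$$
where $(\cA_i)$ and $(\cA'_j)$ range over the finite partitions of this space into members of $\mathfrak{F}(B_a)$ and of $\mathfrak{F}(\RR^{d-1}\setminus B_b)$, respectively. One calls $Z$ \textbf{absolutely regular} if $\sB(a,b)\to 0$ as $b\to\infty$, for each $a>0$. We shall use the usual coupling inequality in the following form.

\begin{lemma}\label{lm:coupling}
Let $Z_1$ and $Z_2$ be copies of $Z$, defined on the same probability space as $Z$ and independent of each other. Suppose that $Z\cap B_a=Z_1\cap B_a$ and $Z\setminus B_b=Z_2\setminus B_b$ almost surely outside an event $\cN$. Then $\sB(a,b)\leq\PP(\cN)$.
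\end{lemma}

\begin{proof}
The sum in the definition of $\sB(a,b)$ is at most the expectation of
$$
\sum_{i,j}\big|{\bf 1}(Z\in\cA_i,\,Z\in\cA'_j)-{\bf 1}(Z_1\in\cA_i,\,Z_2\in\cA'_j)\big|.
$$
This random variable is at most $2$. It vanishes almost surely outside $\cN$, because closed sets which agree on $V$ belong to the same members of $\mathfrak{F}(V)$.
\end{proof}

\section{Estimates for crossing cells}\label{sec:Crossing}

From now on $\sB(a,b)$ refers to $Z=Z(\xi)$. Fix $0<a<b$, put $m:=(a+b)/2$ and define the crossing event
$$
\cE(\xi):=\{\text{some cell of $\xi$ meets both $\partial B_m$ and $\partial B_a\cup\partial B_b$}\}.
$$
We first show that crossing cells are the only source of dependence.

\begin{lemma}\label{lm:exchange}
We have $\sB(a,b)\leq 3\,\PP(\cE(\xi))$.
\end{lemma}

\begin{proof}
Put
$$
V_1:=B_a,\qquad U_1:=B_m,\qquad V_2:=\RR^{d-1}\setminus B_b,\qquad U_2:=\RR^{d-1}\setminus B_m.
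$$
Let $\hat\xi$ be an independent copy of $\xi$. For $k\in\{1,2\}$ let $\xi_k$ agree with $\xi$ on $U_k\times\RR$ and with $\hat\xi$ elsewhere. The four restrictions of $\xi$ and $\hat\xi$ to $U_1\times\RR$ and $U_2\times\RR$ are independent. Hence $\xi_1$ and $\xi_2$ are independent of each other and are both distributed as $\xi$. By Lemma \ref{lm:coupling}, it suffices to show that $Z(\xi)\cap V_k=Z(\xi_k)\cap V_k$ almost surely outside
$$
\cN:=\cE(\xi)\cup\cE(\xi_1)\cup\cE(\xi_2).
$$

Suppose that $\cN$ does not occur and that the three processes satisfy (T1) and (T2). Let $z\in V_k\setminus Z(\xi)$. Then $z$ is an interior point of a cell $T$ of $\xi$, and $z$ belongs to some cell $T'$ of $\xi_k$. Both cells are contained in $U_k$, since a convex set which meets $V_k$ and leaves $U_k$ meets both $\partial V_k$ and $\partial B_m$. So the generators of $T$ and of $T'$ are points of $\xi$ as well as of $\xi_k$.

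Let $(w,t)$ and $(w',t')$ be the apexes of $T$ and $T'$. The difference
$$
\ell(v):=\big[\pow(w,(v,h))-t\big]-\big[\pow(w',(v,h))-t'\big]
$$
does not depend on $h$ and is affine in $v$. At a generator of $T$ the first bracket is zero and the second is non-negative, by \eqref{eq:cell}. Thus $\ell\leq 0$ on $T$. In the same way $\ell\geq 0$ on $T'$, and in particular $\ell(z)\geq 0$. Since $z$ is an interior point of $T$, the affine function $\ell$ vanishes identically. The generators of $T'$ therefore lie on the paraboloid of $T$, and (T2) gives $T'=T$. Hence $z\notin Z(\xi_k)$. The same argument applies with $\xi$ and $\xi_k$ interchanged.
\end{proof}

To estimate $\PP(\cE(\xi))$ we use one deterministic property of $H$.

\begin{lemma}\label{lm:concave}
Let $z$ be a point of a cell of $\xi$ with apex $(w,t)$. Then $g(u):=H(u)-\|u-z\|^2$ is concave on $\RR^{d-1}$ and attains its maximum at $w$.
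\end{lemma}

\begin{proof}
The function $g$ is the infimum of the affine functions $u\mapsto\pow(u,x)-\|u-z\|^2$, $x\in\xi$, so it is concave. Let $x_i=(v_i,h_i)$ be the generators of the cell and write $z=\sum_i\lambda_iv_i$ as a convex combination. Then
$$
g(u)\leq\sum_{i=1}^d\lambda_i\pow(u,x_i)-\|u-z\|^2=\sum_{i=1}^d\lambda_i\big(\|v_i\|^2+h_i\big)-\|z\|^2.
$$
The right-hand side does not depend on $u$, and by \eqref{eq:cell} equality holds for $u=w$.
\end{proof}

\begin{lemma}\label{lm:volume}
With $\rho:=(b-a)/24$ we have
$$
\PP(\cE(\xi))\leq 128\,(d-1)\Big(\frac{56\,b}{b-a}\Big)^{d-2}\,\PP\big(|H(0)|>\rho^2\big).
$$
\end{lemma}

\begin{proof}
Consider the deterministic set $W$ and its random subset $M$ given by
$$
W:=\{u\in\RR^{d-1}:a-4\rho\leq\|u\|\leq b+4\rho\},\qquad M:=\{u\in W:|H(u)|>\rho^2\}.
$$
We claim that on $\cE(\xi)$,
\begin{equation}\label{eq:volume}
\Vol(M)\geq 2^{-d}\kappa_{d-1}\rho^{d-1}.
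\end{equation}
Take a cell as in the definition of $\cE(\xi)$, with apex $(w,t)$. It contains two points with norms in $[a,b]$ whose distance is at least $(b-a)/2=12\rho$. One of them, say $z$, satisfies $\|w-z\|\geq 6\rho$. Define a contraction towards $w$ by
$$
\varphi(y):=(1-s)y+sw,\qquad s:=\frac{3\rho}{\|w-z\|}\leq\frac12.
$$
Let $y\in B_\rho(z)$. From $\varphi(y)-z=s(w-z)+(1-s)(y-z)$ we get $2\rho\leq\|\varphi(y)-z\|\leq 4\rho$. In particular, $y$ and $\varphi(y)$ lie in $W$. Lemma \ref{lm:concave} yields $g(\varphi(y))\geq g(y)$, that is,
$$
H(\varphi(y))\geq H(y)+\|\varphi(y)-z\|^2-\|y-z\|^2\geq H(y)+3\rho^2.
$$
So $H(y)$ and $H(\varphi(y))$ cannot both lie in $[-\rho^2,\rho^2]$. This means that $B_\rho(z)\subset M\cup\varphi^{-1}(M)$. Since $\varphi^{-1}$ multiplies volumes by $(1-s)^{-(d-1)}\leq 2^{d-1}$, the claim \eqref{eq:volume} follows.

By Markov's inequality and Fubini's theorem,
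$$
\PP(\cE(\xi))\leq\frac{2^d\,\EE\Vol(M)}{\kappa_{d-1}\rho^{d-1}}=\frac{2^d\Vol(W)}{\kappa_{d-1}\rho^{d-1}}\,\PP\big(|H(0)|>\rho^2\big).
$$
The norms of the points of $W$ fill an interval of length at most $32\rho$, so that
$$
\Vol(W)\leq 32\rho\,(d-1)\kappa_{d-1}(b+4\rho)^{d-2}.
$$
The lemma follows, because $(b+4\rho)/\rho\leq 28\,b/(b-a)$.
\end{proof}

\section{Absolute regularity of the three tessellations}\label{sec:Main}

We can now prove the theorem of Gusakova, Kabluchko and Th\"ale. The statement below contains \cite[Theorem 6]{GKT4}, where (i) and (iii) are given for $b-a\geq 1$ and both bounds in (i) carry an additional factor $b-a$.

\begin{theorem}\label{thm:main}
The $\beta$-, the $\beta'$- and the Gaussian-Delaunay tessellation in $\RR^{d-1}$ are absolutely regular. More precisely, let $c_0>0$, $0<a<b$ and $r:=b-a$.
\begin{itemize}
\item[(i)] For the $\beta$-Delaunay tessellation with $\beta>-1$,
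$$
\sB(a,b)\leq\begin{cases}
C\,e^{-c\,r^{d+1+2\beta}} &: r>c_0a,\\
C\,a^{d-2}r^{-d+2}e^{-c\,r^{d+1+2\beta}} &: r\leq c_0a.
\end{cases}
$$
\item[(ii)] For the $\beta'$-Delaunay tessellation with $\beta>(d+1)/2$,
$$
\sB(a,b)\leq\begin{cases}
C\,r^{-(2\beta-d-1)} &: r>c_0a,\\
C\,a^{d-2}r^{-2\beta+3} &: r\leq c_0a.
\end{cases}
$$
\item[(iii)] For the Gaussian-Delaunay tessellation,
$$
\sB(a,b)\leq\begin{cases}
C\,e^{-c\,r^2} &: r>c_0a,\\
C\,a^{d-2}r^{-d+2}e^{-c\,r^2} &: r\leq c_0a.
\end{cases}
$$
\end{itemize}
The constant $c>0$ depends only on $d$ and, where present, $\beta$. The constant $C>0$ depends in addition on $c_0$.
\end{theorem}

\begin{proof}
Lemmas \ref{lm:exchange} and \ref{lm:volume} give \eqref{eq:master}, so it remains to bound the tails of $H(0)$. The number of points $x\in\xi$ with $\pow(0,x)\leq t$ is Poisson distributed with mean
$$
\Lambda(t):=\mu\big(\{(v,h):\|v\|^2+h\leq t\}\big)=\kappa_{d-1}\int_0^\infty s^{\frac{d-1}{2}}f(t-s)\,\dint s\in[0,\infty].
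$$
This number is zero if $H(0)>t$, and it is at least one if $H(0)<t$. Hence, for $\rho>0$,
\begin{equation}\label{eq:tail}
p(\rho):=\PP\big(|H(0)|>\rho^2\big)\leq e^{-\Lambda(\rho^2)}+\Lambda(-\rho^2).
\end{equation}
We insert the three densities, substituting $s\mapsto\rho^2s$ in the first two cases.
\begin{enumerate}
\item In the $\beta$-model, $\Lambda(-\rho^2)=0$ and $\Lambda(\rho^2)=\Lambda(1)\rho^{d+1+2\beta}$ with $0<\Lambda(1)<\infty$. Thus
$$
p(\rho)\leq\exp\big(-\Lambda(1)\rho^{d+1+2\beta}\big).
$$
\item In the $\beta'$-model, $\Lambda(\rho^2)=\infty$ because $\beta>1$, and $\Lambda(-1)<\infty$ because $\beta>(d+1)/2$. Thus
$$
p(\rho)\leq\Lambda(-\rho^2)=\Lambda(-1)\rho^{-(2\beta-d-1)}.
$$
\item In the Gaussian model, $\Lambda(t)=\Lambda(0)e^{t/2}$ with $0<\Lambda(0)<\infty$. Since $e^{-y}\leq 1/y$ for $y>0$,
$$
p(\rho)\leq\big(\Lambda(0)^{-1}+\Lambda(0)\big)e^{-\rho^2/2}.
$$
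\end{enumerate}
Now use these bounds in \eqref{eq:master} with $\rho=r/24$, and note that
$$
\frac{b}{r}=\frac{a+r}{r}\leq\begin{cases}
1+1/c_0 &: r>c_0a,\\
(1+c_0)\,a/r &: r\leq c_0a.
\end{cases}
$$
This proves (i)--(iii). In each case the first bound tends to zero as $b\to\infty$ with $a$ fixed, which is absolute regularity.
\end{proof}

\begin{remark}
In the $\beta'$- and the Gaussian model, any given cell can be destroyed by adding a sufficiently low point at an arbitrarily distant location. This causes no difficulty in Lemma \ref{lm:exchange}, because crossing cells are excluded for \emph{both} of the configurations being compared. In particular, the event $\cE(\xi)$ need not be local, and we never condition on it.
\end{remark}

\begin{remark}
The proofs of \eqref{eq:master} and \eqref{eq:tail} do not use the special form of $f$. They apply to every height density for which (T1) holds. If moreover $\Lambda$ is finite at some point, then $\Lambda(-\rho^2)\to 0$ and $\Lambda(\rho^2)\to\infty$ as $\rho\to\infty$, by continuity of the measure $\mu$. Both requirements are met by the admissible densities of \cite[Definition 3.4]{GW1}. Hence all dual Poisson-Laguerre tessellations constructed there are absolutely regular, with the explicit rate given by \eqref{eq:master} and \eqref{eq:tail}.
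\end{remark}

\end{document}
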